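\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\Ima}{\mathrm{Im}\,}
\newcommand{\ap}{\mathrm{ap}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\VSP}{\mathrm{VSP}}
\newcommand{\oq}{\overline{q}}
\numberwithin{equation}{section}

\title[On the Takagi--Zucconi theorem]
{A short proof of the Takagi--Zucconi theorem on
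the quintic del Pezzo $3$-fold and varieties of power sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Waring problem, Variety of power sums, Fano threefold, Linkage}
\subjclass{Primary 14J45; Secondary 14N05, 14M06}

\begin{document}

\begin{abstract}
Takagi and Zucconi blow up the quintic del Pezzo threefold along a general
rational curve of degree $d\geq 6$ and then along its bi-secant lines. They show
that the result maps injectively onto a distinguished component of a variety of
power sums of a quartic, confined to a White surface. We give a short proof of
their theorem. The surface is obtained as a complete intersection, the morphism
from two applications of one lemma on linkage, and the quartic from a
$3\times 3$ determinant divided by a resultant.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
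\section{Introduction}

\subsection{Varieties of power sums}~

We work over $\mC$. For a vector space $V$, we write $\check V$ for its dual and
$\mP_*V$ for the space of its one-dimensional subspaces. The ways of writing a
quartic form as a sum of $n$ fourth powers are compactified as follows.

\begin{defn}
Let $F\in S^4\check V$, and let $S\subset\mP_*\check V$ be a closed subvariety.
We denote by $\VSP(F,n;S)$ the closure in $\Hilb^n(\mP_*\check V)$ of the locus
of sets $\{[H_1],\dots,[H_n]\}\subset S$ with $H_1^4+\dots+H_n^4=F$.
If $S=\mP_*\check V$, we write $\VSP(F,n)$.
\end{defn}

The \emph{apolarity map} $\ap_F\colon S^2V\to S^2\check V$ is linear in $F$, and
is defined on fourth powers by $\ap_{H^4}(Q)=Q(H)H^2$. It determines $F$.

\subsection{The results of Mukai and of Takagi--Zucconi}~

Mukai \cite{Mu} proved that $\VSP(F,6)$ is a prime Fano threefold of genus twelve
for a general ternary quartic $F$. Such a threefold is birational to the quintic
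del Pezzo threefold $B\subset\mP^6$, through the blow-up of a rational quintic
curve on $B$. Takagi and Zucconi \cite{TZ} extended this picture to curves of
higher degree (see also \cite{TZ0}, \cite{TZ2}).

Let $C\subset B$ be a general smooth rational curve of degree $d\geq 6$. Let
$f\colon A\to B$ be the blow-up along $C$, with exceptional divisor $E_C$. Let
$\widetilde A\to A$ be the blow-up along the strict transforms $\beta_i'$ of the
bi-secant lines $\beta_i\subset B$ of $C$.

A \emph{marked conic} $q=(\oq,\eta)$ consists of a conic $\oq\subset B$ and an
effective divisor $\eta$ of degree two on $C$ contained in $\oq$. Let $\sH_2$ be
the scheme of marked conics. The strict transform in $A\times\sH_2$ of the
universal conic has a fiber $q_A$ over each $q$, called a \emph{conic on $A$}.
Let $\sD_2\subset\sH_2\times\sH_2$ be the divisorial part of
$\{(q,q')\mid q_A\cap q'_A\neq\emptyset\}$, with reduced structure. Set
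\[
s:=\binom{d-2}{2},\qquad n:=\binom{d-1}{2},
\]
\[
\sV:=\{(q_1,\dots,q_n)\in\sH_2^n\mid (q_i,q_j)\in\sD_2\iff i\neq j\}.
\]

\begin{thm}[Takagi--Zucconi]\label{thm:main}~
\begin{enumerate}[$(1)$]
\item The curve $C$ has $s$ bi-secant lines on $B$, and $\sH_2$ is the blow-up
of $S^2C\simeq\mP^2$ at the points $[\beta_{i|C}]$. Let $h$ be the pull-back of
a line and $e_i$ the exceptional curves. Then $|(d-3)h-\sum e_i|$ embeds $\sH_2$
in $\mP_*\check V$, where $\dim V=d-2$.
\item The divisor $\sD_2$ is cut out by a form of bidegree $(2,2)$, unique up to
a scalar. This form defines an isomorphism
$\lambda\colon S^2\check V\to S^2V$, and $\lambda^{-1}=\ap_{F_4}$ for a quartic
$F_4\in S^4\check V$.
\item There is an injective morphism $\Phi\colon\widetilde A\to\VSP(F_4,n)$
sending a general point to the $n$ conics through it. Its image is an
irreducible component of $\VSP(F_4,n;\sH_2)$.
\item The image of $\Phi$ is determined by $\sD_2$. Namely, $\sV$ has an
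irreducible component which dominates $\sD_2$ under the projection to some two
factors, and every such component dominates $\Ima\Phi$.
\end{enumerate}
\end{thm}

Parts (3) and (4) are the main theorem of \cite{TZ} (Theorem 1.3.4 there, made
precise in Theorem 5.4.1 and Proposition 5.4.3). Parts (1) and (2) construct the
objects which it involves. We prove all four parts, and we use no result of
\cite{TZ}.

\begin{rem}
The introduction of \cite{TZ} describes $F_4$ by restricting the equation of
$\sD_2$ to the diagonal and dualizing. The quartic constructed in
\cite[\S 5.3]{TZ}, and used in the proof there, is characterized by
$\ap_{F_4}=\lambda^{-1}$. This is the definition we follow.
\end{rem}

The quartic $F_4$ is the Scorza quartic of a trigonal spin curve \cite{TZ3}.
Scorza quartics have since been expressed by theta functions \cite{FI} and
computed from the Scorza correspondence \cite{CR}. We know of no earlier proof of
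Theorem \ref{thm:main} other than that of Takagi and Zucconi.

\subsection{Outline of the proof}~

A conic on $B$ is the zero scheme of a section $\xi$ of a rank two bundle. We
work with these equations throughout, and this shortens four steps.

First, a marking is a factorization $\xi_{|C}=\eta\sigma$. This makes $\sH_2$ a
complete intersection in $\mP^2\times\mP^{d-3}$, embedded by $\sigma$. The numbers
$s$ and $n$ are then intersection numbers. We need neither the curve of lines on
$A$ nor any count of nodes of projections of $C$.

Second, the double projection from \emph{every} point of $B$ is birational on
$C$. This is the key Proposition 3.2.5 of \cite{TZ}, proved there with flops and
an induction on $d$. We obtain it by counting line subbundles on $\mP^1$.

Third, the marked conics through a point of $B$ form the base scheme of a pencil
on $\sH_2$. The pencil has a fixed curve exactly over $C\cup\bigcup\beta_i$. One
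local lemma, applied to each blow-up, removes the fixed curves. The same lemma
gives the injectivity of $\Phi$.

Fourth, two conics meet when a $3\times3$ determinant $\Delta$ vanishes, and two
markings meet when their resultant $R$ vanishes. The equation of $\sD_2$ is
$\Theta=\Delta/R$, and
\[
F_4=\sum_{i=1}^n\frac{\sigma_i^4}{\Theta(q_i,q_i)},
\]
where $q_1,\dots,q_n$ are the marked conics through a general point. No separate
proof that $\lambda^{-1}$ comes from a quartic is required.

Several ideas are borrowed. From \cite{TZ} we take the role of the double
projection, the use of parameter counts for general position, and the
orthogonality of the conics through a point. From \cite[Lemma 3.2.9]{TZ} we take
the idea of forcing mutually intersecting conics into a hyperplane. The
description of power sum representations by orthogonality is classical; see
\cite{Mu} and \cite{Do}. So is the determinantal description of White surfaces;
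see \cite{Gi}. The local lemma is an elementary case of linkage \cite{PS}.

\subsection{Structure of the paper}~

Section \ref{sec:B} recalls the facts on $B$ which we quote, and proves the
properties of a general $C$. Section \ref{sec:conics} constructs $\sH_2$ and the
injection $\Phi$. Section \ref{sec:VSP} constructs $F_4$ and completes the proof.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rational curves on the quintic del Pezzo threefold}\label{sec:B}

\subsection{Lines and conics on $B$}~

Let $\dim W=5$, and let $N\subset\wedge^2\check W$ be the three-dimensional space
of linear equations of $B$ in $G(2,W)$. A point $b\in B$ corresponds to a
two-dimensional subspace $U_b\subset W$. Let $\sE$ be the bundle on $B$ with
fibers $\check U_b$. Each $\xi\in\check W$ is a section of $\sE$. We write $c_\xi$
for its zero scheme, and $d\xi\colon T_bB\to\sE_b$ for its derivative at a point
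$b\in c_\xi$.

\begin{prop}\label{prop:known}~
\begin{enumerate}[$(1)$]
\item $B$ is an intersection of quadrics and contains no plane, and
$\omega_B=\sO_B(-2)$.
\item The lines on $B$ are parameterized by $\mP^2$, and the universal line is
finite of degree three over $B$. A general line has trivial normal bundle.
\item The map $\xi\mapsto c_\xi$ identifies $\mP_*\check W$ with the Hilbert
scheme of conics on $B$. The double lines form a curve in it.
\item $B\subset\mP^6$ is the closure of an $\mathrm{SL}_2$-orbit in the space of
binary sextics.
\item The family of smooth rational curves of degree $d$ on $B$ is irreducible.
\end{enumerate}
\end{prop}

\begin{proof}
See \cite{Is} for (1), \cite{FN} for (2), \cite[Proposition 1.2.2]{Il} or
\cite{Sa} for (3), and \cite{MU} for (4). For (5), see \cite[Theorem 7.9]{LT} or
\cite{FGP}.
\end{proof}

By (1), three distinct lines through a point of $B$ have independent directions.
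A line with trivial normal bundle supports no double conic, since the plane of
such a conic would give a subsheaf $\sO(1)$ of the normal bundle.

The plane spanned by $c_\xi$ is $\mP_*P_\xi$, where
$P_\xi=\ker(\wedge^2\ker\xi\to\check N)$. The spaces $\ker\xi$ form a bundle of
rank four and degree $-1$ on $\mP_*\check W$. Hence the $P_\xi$ form a bundle of
rank three and degree $-3$.

Let $\xi,\xi'$ be linearly independent, and set $W'=\ker\xi\cap\ker\xi'$. Since
$\dim W'=3$, we have, as schemes,
\begin{equation}\label{eq:meet}
c_\xi\cap c_{\xi'}=\mP_*\ker(\wedge^2W'\to\check N).
\end{equation}
Thus two distinct conics are disjoint, or meet in one reduced point, or meet in a
line. Moreover $\xi\wedge\xi'$ is a nonzero section of $\sO_B(1)$. Otherwise the
ratio $\xi'/\xi$ would be regular off the curve $c_\xi$, hence constant.

A subscheme $\eta\subset B$ of length two imposes at most four linear conditions
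on $\xi$. By \eqref{eq:meet} it lies on exactly one conic, unless it lies on a
line $l\subset B$. In that case $\sE_{|l}\simeq\sO\oplus\sO(1)$, the map
$\check W\to H^0(\sE_{|l})$ is onto, and the conics containing $\eta$ form the
pencil of conics containing $l$.

\subsection{General rational curves of degree $d$}~

We always assume $d\geq6$. On a smooth rational curve, $\sO(k)$ denotes the line
bundle of degree $k$.

\begin{lem}\label{lem:span}
A general $C$ spans $\mP^6$ and satisfies $H^1(T_{B|C}\otimes\sO(-4))=0$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:known} (5), one example for each $d$ suffices. For $d=6$,
take the closed orbit $\{[x^6]\}\subset B$, where $x$ runs over the binary linear
forms. The tangent space at $x^6$ to the cone over $B$ has dimension four and is
stable under a Borel subgroup. So it consists of the sextics divisible by $x^3$.
Therefore $T_{B|C}$ is a quotient of $\sO(3)^{\oplus4}$.

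Let $d>6$. A general sextic is free, so it meets a line with trivial normal
bundle. Attach to the sextic a $\mP^1$ covering this line with degree $d-6$. The
pull-back of $T_B$ to this tree, twisted down by four points of the sextic, has no
$H^1$. A tree of free curves can be smoothed \cite[II.7.6]{Ko}, and both
properties persist. Finally, a very free map from $\mP^1$ to a threefold deforms
to an embedding \cite[II.3.14]{Ko}.
\end{proof}

Since $C$ spans $\mP^6$, we have:
\begin{gather}
\text{$\xi\wedge\xi'$ is not identically zero on $C$ if $\xi,\xi'$ are
independent;}\label{eq:indep}\\
\text{no nonzero vector lies in $U_t$ for all $t\in C$.}\label{eq:novector}
\end{gather}
Indeed, a vector $w$ violating \eqref{eq:novector} would give
$C\subset\mP_*(w\wedge W)\simeq\mP^3$.

\begin{prop}\label{prop:general}
A general $C$ has the following properties.
\begin{enumerate}[$(1)$]
\item No line on $B$ is tangent to $C$ or meets it in three points. The bi-secant
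lines $\beta_i$ are finite in number and mutually disjoint.
\item Let $\beta$ be a bi-secant line, $\beta_{|C}=p_1+p_2$, and let $\tau_j$ span
$T_{p_j}C$. Then $\sN_{\beta/B}$ is trivial, and $\tau_1,\tau_2$ extend to a basis
of its sections. No conic containing $\beta$ contains the divisor $2p_j$ of $C$.
A general point of $\beta$ lies on three distinct lines.
\item For all but finitely many $t\in C$, the conic containing $2t$ is smooth and
meets $C$ exactly in $2t$.
\end{enumerate}
\end{prop}

\begin{proof}
The curves satisfying Lemma \ref{lem:span} form a family of dimension $2d$. Those
containing a given subscheme $\zeta$ of length $k\leq4$ have tangent space
$H^0(\sN_{C/B}(-\zeta))$, of dimension $2d-2k$. Hence, for a constructible set
$T\subset\Hilb^kB$, a general $C$ contains no member of $T$ if $\dim T<2k$, and
finitely many if $\dim T=2k$. Apply this to the following sets.
\begin{center}
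\begin{tabular}{l|c|c}
members of $T$ & $k$ & $\dim T$\\ \hline
non-reduced subschemes of lines & 2 & 3\\
subschemes of lines & 3 & 5\\
the node of a line pair and a point on each line & 3 & 5\\
two points on each line of a line pair & 4 & 7\\
schemes $(p_1,\tau_1)\cup(p_2,\tau_2)$ violating (2) & 4 & $\leq7$\\ \hline
subschemes of lines & 2 & 4\\
non-reduced subschemes of singular conics & 2 & 4\\
non-reduced subschemes of smooth conics & 3 & 6
\end{tabular}
\end{center}
For the fifth row, the data $(\beta,p_1,p_2,[\tau_1],[\tau_2])$ form an
irreducible family of dimension eight, and a general member satisfies (2). Here we
use that the conics containing a general $\beta$ are line pairs, only finitely
many of which are singular at $p_j$.
\end{proof}

\subsection{Double projection from a point}~

Let $b$ be any point of $B$. The conics through $b$ form the plane
$\mP_*U_b^\perp$. By \eqref{eq:indep}, the map $U_b^\perp\otimes\sO_C\to\sE_{|C}$
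is generically surjective. Its kernel defines a morphism
\[
\pi_b\colon C\to\mP_*U_b^\perp,
\]
which sends a general $t$ to the conic through $b$ and $t$. This is the double
projection from $b$, restricted to $C$. By \eqref{eq:indep} again, its image is
not contained in a line.

\begin{prop}\label{prop:birational}
For a general $C$, the map $\pi_b$ is birational onto its image for every
$b\in B$.
\end{prop}

\begin{proof}
The parameterized curves $\phi\colon\mP^1\simeq C\subset B$ depend on $2d+3$
parameters. We count those which span $\mP^6$ and satisfy
$\pi_b\phi=\gamma\kappa$ for some $b$, where $\kappa\colon\mP^1\to\mP^1$ has degree
$m\geq2$ and $\gamma\colon\mP^1\to\mP_*U_b^\perp$ has degree $k$. As noted above,
$k\geq2$.

Regard $b$ as a line in $\mC^7$. The spaces $P_\xi/b\subset\mC^7/b$ form a bundle
$\sF$ of rank two and degree $-3$ on $\mP_*U_b^\perp$. The linear projection of
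$\phi$ from $b$ is given by a line subbundle $\sL\subset\kappa^*\gamma^*\sF$ of
degree $-d'\geq-d$. This projection determines $\phi$, since for general $t$ the
line through $b$ and $\phi(t)$ meets $B$ in no further point.

If $2d'<3mk$, then $\sL$ is the pull-back of the summand of larger degree of
$\gamma^*\sF$. Then $\phi$ factors through $\kappa$, which is absurd. So
$2d'\geq3mk$, and $\sL$ moves in a family of dimension
$h^0(\sO(2d'-3mk))\leq2d-3mk+1$. The point $b$ depends on three parameters, and
$\gamma\kappa$ on at most $(2m+1)+(3k+2)-3$. The total is at most
\[
2d+4+2m+3k-3mk=2d+6-(m-1)(3k-2)\leq2d+2.\qedhere
\]
\end{proof}

From now on $C$ has all the properties proved in this section.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conics on $A$}\label{sec:conics}

\subsection{The surface $\sH_2$ of marked conics}~

The bundle $\sE_{|C}$ is globally generated of degree $d$. By
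\eqref{eq:novector} it has no trivial summand. Hence $h^0(\sE_{|C})=d+2$, and
\[
\check V:=H^0(\sE_{|C}\otimes\sO(-2))
\]
has dimension $d-2$. We regard $\check W$ as a subspace of $H^0(\sE_{|C})$, and we
write $\eta$ also for the equation of a divisor $\eta\in S^2C$. The conic $c_\xi$
contains $\eta$ if and only if $\xi=\eta\sigma$ with $\sigma\in\check V$. Therefore
\[
\sH_2=\{([\eta],[\sigma])\in\mP^2\times\mP_*\check V\mid\eta\sigma\in\check W\}
\]
is cut out by $d-3$ equations of bidegree $(1,1)$. Let $h$, $D$ and $L=h+D$ be
the pull-backs of the hyperplane classes under $\eta$, $\sigma$ and $\xi$.

Suppose $\eta=t_1+t_2$ with $t_1\neq t_2$, and let $\tau_j$ span $T_{t_j}C$.
Differentiating $\xi(t_j)=0$, we see that the tangent space to $\sH_2$ consists of
the $(\dot t_1,\dot t_2,\dot\xi)\in\mC^2\oplus\check W/\mC\xi$ such that
\begin{equation}\label{eq:tangent}
\dot\xi(t_j)+\dot t_j\,d\xi(\tau_j)=0\qquad(j=1,2).
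\end{equation}

\begin{prop}\label{prop:H2}
Theorem $\ref{thm:main}$ $(1)$ holds, and $D=(d-3)h-\sum e_i$. Moreover $L^2=n$,
and $H^0(\sH_2,jD)=S^jV$ for $j=1,2$.
\end{prop}

\begin{proof}
The projection $\sH_2\to\mP^2$ is an isomorphism away from the points
$[\beta_{i|C}]$. Its fiber over such a point is the pencil $e_i\simeq\mP^1$ of
conics containing $\beta_i$. Every component of $\sH_2$ has dimension at least
two, so $\sH_2$ is an irreducible complete intersection surface.

We check smoothness at a point of $e_i$. Write
$\sE_{|\beta_i}=\sO\oplus\sO(1)$. The values $(\dot\xi(p_1),\dot\xi(p_2))$ fill the
hyperplane on which the two $\sO$-components agree. As $c_\xi$ is reduced, the map
\[
d\xi\colon\sN_{\beta_i/B}=\sO^{\oplus2}\to\sO\oplus\sO(1)
\]
is generically invertible. So its $\sO$-component is a nonzero constant linear
form, which cannot kill both $\tau_1$ and $\tau_2$ by Proposition
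\ref{prop:general} (2). Thus the four equations \eqref{eq:tangent} are
independent, and $\sH_2$ is smooth. Since the $e_i$ are irreducible, $\sH_2$ is
the blow-up of $\mP^2$ at the points $[\beta_{i|C}]$.

The equations of $\sH_2$ give $D\cdot h=d-3$ and $D^2=\binom{d-3}{2}$, and clearly
$D\cdot e_i=1$. Hence $D=(d-3)h-\sum e_i$, the number of the $e_i$ is
$(d-3)^2-D^2=s$, and $L^2=n$.

The fibers of $\sH_2\to\mP_*\check V$ are linear subspaces of $\mP^2$. None has
positive dimension, since $\eta\sigma\wedge\eta'\sigma=0$ would contradict
\eqref{eq:indep}. So this map is an embedding. Finally, $\sO(-k,j-k)$ has no
cohomology on $\mP^2\times\mP^{d-3}$ for $1\leq k\leq d-3$ and $j=1,2$. The Koszul
complex gives the last assertion.
\end{proof}

\subsection{Marked conics through a point}~

Let $X\subset B\times\sH_2$ be the universal conic, that is, the zero scheme of the
section $\xi$ of $\sE\boxtimes\sO(L)$. Its fiber $X_b\subset\sH_2$ is the base
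scheme of the pencil $U_b\subset W\to H^0(\sH_2,L)$.

For $t\in C$, let $\ell_t\subset\sH_2$ be the strict transform of the line
$\{t+t'\mid t'\in C\}$. Its class is $h-e_i$ if $t\in\beta_i$, and $h$ if $t$ lies
on no bi-secant line. On $\ell_t\simeq C$ the map $\xi$ is $\pi_t$. By Proposition
\ref{prop:birational},
\begin{equation}\label{eq:degree}
\text{$\xi(\ell_t)\subset\mP_*U_t^\perp$ is a curve of degree
$L\cdot\ell_t\geq d-3\geq3$.}
\end{equation}
In particular, a vector in the kernel of $W\to H^0(\sH_2,L)$ lies in every $U_t$.
So this map is injective by \eqref{eq:novector}.

\begin{lem}\label{lem:curves}
The only irreducible curves in $X_b$ are $\ell_b$ if $b\in C$, and $e_i$ if
$b\in\beta_i$.
\end{lem}

\begin{proof}
If $e_i\subset X_b$, then $b\in\beta_i$ by \eqref{eq:meet}. If
$\ell_t\subset X_b$, then $U_t^\perp=U_b^\perp$ by \eqref{eq:degree}, so $b=t$.

On any other curve in $X_b$, the marking $\eta$ of a general member avoids any
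given finite subset of $C$. By Proposition \ref{prop:birational}, we may assume
that $\eta$ lies in an open set on which $U_b^\perp\otimes\sO_C\to\sE_{|C}$ is
surjective and $\pi_b$ is an embedding. But $\pi_b$ contracts the scheme $\eta$ to
the point $[\xi]$, a contradiction.
\end{proof}

\subsection{Removing a fixed curve}~

We call a subscheme of a smooth variety \emph{determinantal} if its ideal is
locally generated by the maximal minors of a $2\times3$ matrix. This includes
ideals with two generators. Let $Y$ be a smooth threefold. A determinantal
subscheme $Z\subset Y\times\sH_2$ of codimension two is Cohen--Macaulay, and hence
is flat over the open subset of $Y$ where its fibers are finite
\cite[Theorems 18.18 and 18.16]{Ei}.

Let $\Gamma\subset Y$ be a smooth curve, and let $G\subset\Gamma\times\sH_2$ be an
effective divisor whose fibers $G_y$ are curves. Assume that such a $Z$ contains
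$G$, and that near each point of $G$ it is defined by two equations
$\varphi=(\varphi_1,\varphi_2)$. Let $g$ be a local equation of $G$, so that
$\varphi=g\alpha$ on $\Gamma\times\sH_2$. For $y\in\Gamma$ and $v\in T_yY$, set
\[
\delta_v:=\bigl(\alpha\wedge d\varphi(v)\bigr)_{|G_y}.
\]
This is a section over $G_y$ of the line bundle
$\det\sN_{Z/Y\times\sH_2}\otimes\sO(-G)$. It is linear in $v$ and vanishes for
$v\in T_y\Gamma$.

\begin{lem}\label{lem:link}
Let $\widehat Y\to Y$ be the blow-up along $\Gamma$. The pull-back of $Z$ contains
a determinantal subscheme $\widehat Z\subset\widehat Y\times\sH_2$, equal to it
over $Y\setminus\Gamma$, with the following properties. Let $\widehat y$ be the
point given by a normal vector $v\neq0$ at $y\in\Gamma$. Then
\begin{enumerate}[$(1)$]
\item $\widehat Z_{\widehat y}\cap G_y$ is the zero scheme of $\delta_v$, and
\item if this scheme is finite, then
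$\sI_{Z_y}=\sI_{\widehat Z_{\widehat y}}\cap\sI_{G_y}$.
\end{enumerate}
\end{lem}

\begin{proof}
Extend $g$ locally to $Y\times\sH_2$, and let $u$ be a local equation of the
exceptional divisor. The preimage of $G$ has ideal $(g,u)$, so the pull-back of
$\varphi$ can be written as $g\alpha+u\alpha'$. Near this preimage, define
$\widehat Z$ by the maximal minors of
\[
\begin{pmatrix}\alpha_1&\alpha_2&-u\\ \alpha_1'&\alpha_2'&g\end{pmatrix},
\]
which are $\varphi_1$, $\varphi_2$ and $\delta:=\alpha\wedge\alpha'$. The matrix
presents the module $(g,u)/(\varphi_1,\varphi_2)$, so the minors generate its
Fitting ideal. Hence they do not depend on the choices, and $\widehat Z$ glues with
the pull-back of $Z$ away from the preimage of $G$.

On the fiber over $\widehat y$, the ideals of $Z_y$ and $\widehat Z_{\widehat y}$
are $(g\alpha_1,g\alpha_2)$ and $(g\alpha_1,g\alpha_2,\delta)$. After scaling $v$,
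we have $d\varphi(v)=dg(v)\alpha+\alpha'$ on $G_y$. So $\delta$ restricts to
$\delta_v$, which gives (1). In (2), $\delta$ is not a zero divisor modulo $g$, and
the claim follows from $g\delta\in(g\alpha_1,g\alpha_2)$.
\end{proof}

\subsection{Finiteness over $\widetilde A$}~

We first apply Lemma \ref{lem:link} to $X$, with $\Gamma=C$ and
$G=\{(t,q)\mid\eta(t)=0\}$. Here $\varphi=\xi$, $g=\eta$ and $\alpha=\sigma$. The
curve $G_t$ is $\ell_t+e_i$ if $t\in\beta_i$, and $\ell_t$ otherwise, and
\[
\delta_v=\sigma(t)\wedge d\xi(v)\in H^0(G_t,\sO(D+L)).
\]
Let $X'\subset A\times\sH_2$ be the resulting scheme, and $\psi\colon X'\to A$ the
projection.

\begin{prop}\label{prop:first}
For $t\in C$ and $v\notin T_tC$, the section $\delta_v$ is nonzero on $\ell_t$.
The fiber $X'_a$ is finite unless $a\in\beta_i'$ for some $i$, and then $e_i$ is
the only curve in it.
\end{prop}

\begin{proof}
Let $\tau$ span $T_tC$. On $G_t$ we have $d\xi(\tau)=d\eta(\tau)\sigma(t)$. So the
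quadratic form
\[
Q_v(\xi):=d\xi(\tau)\wedge d\xi(v)\qquad(\xi\in U_t^\perp)
\]
vanishes wherever $\delta_v$ does. Since $2t$ lies on only one conic, the linear
map $\xi\mapsto d\xi(\tau)$ has rank two. If $Q_v$ were zero, we would therefore
have $d\xi(v)=c\,d\xi(\tau)$ for a constant $c$. Then every conic through $t$ would
contain the tangent vector $v-c\tau$, whereas at most a pencil does. So $Q_v\neq0$,
and $Q_v$ is nonzero on $\ell_t$ by \eqref{eq:degree}.

Let $t\in\beta_i$. For a general member of $e_i$, the kernel of $d\xi$ at $t$ is
$T_t\beta_i$. Hence $Q_v$ is nonzero on $e_i$ unless $v\in T_tC+T_t\beta_i$, that
is, unless $v$ defines a point of $\beta_i'$. Now apply Lemmas \ref{lem:curves} and
\ref{lem:link} (1).
\end{proof}

Thus $X'$ is Cohen--Macaulay of pure dimension three, and no component lies over
$E_C$. A general marked conic is smooth by Proposition \ref{prop:general} (3), so
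$X$ is integral. Hence $X'$ is its strict transform, and the fibers of
$X'\to\sH_2$ are the conics $q_A$ on $A$.

\begin{lem}\label{lem:local}
Let $\oq$ be smooth at $t\in\oq\cap C$ and not tangent to $C$ there. Over a
neighborhood of $t$, the curve $q_A$ is the strict transform of $\oq$ if
$t\in\eta$. If $t\notin\eta$, it is the nodal union of this strict transform and
$f^{-1}(t)$.
\end{lem}

\begin{proof}
Choose coordinates with $C=\{z_2=z_3=0\}$ and $\xi=(z_1,z_2)$. If $t\notin\eta$,
then $q_A$ is the total transform $\{z_1=z_2=0\}$. If $t\in\eta$, we may take
$g=z_1$ in the proof of Lemma \ref{lem:link}, and then $\delta=z_2/u$.
\end{proof}

Next we apply Lemma \ref{lem:link} to $X'$, with $\Gamma=\bigcup\beta_i'$ and
$G=\bigcup\beta_i'\times e_i$. We must check that $X'$ is defined by two equations
along $G$. This is clear off $E_C$. Over a point $p_j\in\beta_i\cap C$, we have
$\sigma(p_j)\neq0$ along $e_i$ by Proposition \ref{prop:general} (2). So the matrix
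defining $X'$ has a unit entry, as required. Let
$\widetilde X\subset\widetilde A\times\sH_2$ be the resulting scheme. We write
$\delta'_v$ for the sections arising in this second step.

\begin{prop}\label{prop:second}
For every normal vector $v\neq0$ to $\beta_i'$ at a point $a$, the zero scheme of
$\delta'_v$ is a divisor of degree three on $e_i$. Hence
$\widetilde X\to\widetilde A$ is finite and flat of degree $n$.
\end{prop}

\begin{proof}
We drop the index $i$. The line bundle containing $\delta'_v$ has degree
$(2L-e)\cdot e=3$ for $a\notin E_C$, and so for all $a\in\beta'$. We show that
$\delta'_v\neq0$.

Take a general point $x\in\beta$, and let $m_1,m_2$ be the other lines through it.
Set $q_k=\beta\cup m_k\in e$. By Lemma \ref{lem:local}, the curve $(q_k)_A$
coincides with $\beta'$ near every point of $\beta'$ except the node $x$. Let
$\partial$ be a tangent vector to $\sH_2$ at $q_k$ with $\partial g=1$. The motion
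of $(q_k)_A$ along $\partial$ gives a rational section $\nu_k$ of
$\sN_{\beta'/A}$, defined by
\[
d\varphi(\nu_k)=-\partial\varphi=-\alpha.
\]
It is regular off $x$. At $x$, where $(q_k)_A$ has equations $(z_1z_2,z_3)$, it has
at most a simple pole, with residue along $m_k$. It is nonzero. Otherwise
$\dot\xi$ would vanish on $\beta$, so $\dot t_1=\dot t_2=0$ by \eqref{eq:tangent},
and $\partial$ would be tangent to $e$.

The sheaf $\sN_{\beta'/A}$ consists of the sections of $\sN_{\beta/B}$ whose value
at $p_j$ is a multiple of $\tau_j$ for $j=1,2$. By Proposition \ref{prop:general}
(2), it is $\sO(-1)^{\oplus2}$. So $\nu_1,\nu_2$ are nonzero sections of the
trivial bundle $\sN_{\beta'/A}(x)$. They are independent at $x$, because
$\beta,m_1,m_2$ have independent directions. Hence they are independent at $a$.
Since $d\varphi$ is invertible on the normal space at $a$,
\[
\delta'_v(q_k)=-d\varphi(\nu_k(a))\wedge d\varphi(v)
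\]
is nonzero for at least one $k$.

By Proposition \ref{prop:first}, all fibers of $\widetilde X\to\widetilde A$ are
now finite, so this map is flat. A general fiber is some $X_b$, of length $L^2=n$.
\end{proof}

\subsection{The injection $\Phi$}~

The family $\widetilde X$ defines a morphism
\[
\Phi\colon\widetilde A\to\Hilb^n\sH_2\subset\Hilb^n(\mP_*\check V).
\]

\begin{prop}\label{prop:injective}
The morphism $\Phi$ is injective.
\end{prop}

\begin{proof}
Let $\widetilde a_1,\widetilde a_2$ have the same fiber $Z\subset\sH_2$, and let
$a_k\in A$ and $b_k\in B$ be their images. Then
$Z\subset X'_{a_k}\subset X_{b_k}$.

\noindent\textbf{Step 1.} $X'_{a_1}\subset X_{b_2}$.

If $a_1$ lies on no $\beta_i'$, then $X'_{a_1}=Z$. If $a_1\in\beta_i'$, then
$Z\cap e_i$ has length $3>L\cdot e_i$. So the two equations of $X_{b_2}$ vanish on
$e_i$ as well as on $Z$, and Lemma \ref{lem:link} (2) applies.

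\noindent\textbf{Step 2.} $b_1=b_2$.

If $b_1\in C$, then $X'_{a_1}\cap\ell_{b_1}$ has length
$(D+L)\cdot\ell_{b_1}>L\cdot\ell_{b_1}$. So $\ell_{b_1}\subset X_{b_2}$, and Lemma
\ref{lem:curves} applies.

If $b_1\notin C$, then $X_{b_1}\subset X_{b_2}$. The fixed part of the pencil
$U_{b_1}$ is zero or some $e_i$, with multiplicity one since $\delta'_v\neq0$. So
the moving part $M$ is $D+h$ or $D+(h-e_i)$, which is ample. The Koszul sequence
\[
0\to\sO(-M)\to U_{b_1}\otimes\sO\to\sI_{X_{b_1}}(L)\to0
\]
and Kodaira vanishing give $H^0(\sI_{X_{b_1}}(L))=U_{b_1}$. Hence
$U_{b_2}=U_{b_1}$.

\noindent\textbf{Step 3.} $\widetilde a_1=\widetilde a_2$.

Suppose that $a_1\neq a_2$. They are given by independent normal vectors $v_1,v_2$
at some $t\in C$. At most one of them lies on $\bigcup\beta_i'$, so we may assume
$X'_{a_1}=Z\subset X'_{a_2}$. Then $\delta_{v_1}$ and $\delta_{v_2}$ are
proportional on $\ell_t$. By linearity, $\delta_v$ vanishes on $\ell_t$ for some
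normal vector $v\neq0$, contrary to Proposition \ref{prop:first}. So $a_1=a_2$.
The same argument on $e_i$, with Proposition \ref{prop:second}, gives
$\widetilde a_1=\widetilde a_2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Varieties of power sums for the quartic $F_4$}\label{sec:VSP}

\subsection{Intersection of two conics on $A$}~

Let $\sH_2^o$ be the open set of those $q$ such that
\begin{itemize}
\item $\oq$ is smooth and disjoint from the $\beta_i$,
\item $\oq\cap C=\eta$ consists of two distinct points, and
\item $\psi$ is \'etale along $q_A\times\{q\}$.
\end{itemize}
This set is not empty. The first two conditions hold generically by Proposition
\ref{prop:general} (3) and Lemma \ref{lem:curves}. Where they hold,
$q_A\simeq\mP^1$, and the ramification divisor of $\psi$ has degree
$-2-K_A\cdot q_A=0$ on $q_A$. So it misses a general $q_A$.

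The determinant of the map $\wedge^2W'\to\check N$ in \eqref{eq:meet} is a section
of $\sO(2)$ on $G(2,\check W)$. It is thus a quadratic form $\Delta(\xi,\xi')$ in
$\xi\wedge\xi'$, which vanishes if and only if $c_\xi$ meets $c_{\xi'}$.

Let $R(\eta,\eta')$ be the resultant of two binary quadrics. Its divisor on
$\mP^2\times\mP^2$ is reduced and contains no fiber of either projection, so it
stays reduced on $\sH_2\times\sH_2$. Conics with a common marked point meet, so $R$
divides $\Delta$ there. Since $L-h=D$, Proposition \ref{prop:H2} gives
\[
\Theta:=\Delta/R\in H^0\bigl(\sO(2D)\boxtimes\sO(2D)\bigr)=S^2V\otimes S^2V.
\]
This tensor is symmetric. We evaluate it on marked conics by choosing
representatives $\sigma\in\check V$. It defines a linear map
$\lambda\colon S^2\check V\to S^2V$ with $\lambda(\sigma^2)=\Theta(q,\cdot)$. Let
$D_q\subset\sH_2$ be the zero scheme of $\Theta(q,\cdot)$.

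\begin{lem}\label{lem:Dq}
Let $q\in\sH_2^o$. Then $\Theta(q,q)\neq0$, and the projection to $\sH_2$ maps
\[
\Psi_q:=\psi^{-1}(q_A)\setminus(q_A\times\{q\})
\]
isomorphically onto $D_q$. In particular, $q'\in D_q$ if and only if $q'\neq q$
and $q'_A$ meets $q_A$.
\end{lem}

\begin{proof}
Let $\eta=t_1+t_2$. Take an arc $q(\epsilon)$ through $q$ whose tangent vector has
$\dot t_1\dot t_2\neq0$. The section $\dot\xi$ has no zero on $\oq\setminus C$,
because $\psi$ is \'etale there. It has none at $t_1,t_2$ by \eqref{eq:tangent}.
So $\Delta(\xi,\dot\xi)\neq0$, and $\Delta(q,q(\epsilon))$ vanishes to order
exactly two. So does $R(q,q(\epsilon))$. Hence $\Theta(q,q)\neq0$.

The curve $q_A\times\{q\}$ is open and closed in $\psi^{-1}(q_A)$, so $\Psi_q$ is
finite and flat over $q_A\simeq\oq$. If $q'\neq q$, then $\oq'\neq\oq$, since
$\oq$ has only one marking. So $\oq\cap\oq'$ is at most a reduced point, and
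$\Psi_q\to\sH_2$ is a closed embedding.

Off $X_{t_1}\cup X_{t_2}$, the scheme $\Psi_q$ is the projectivized kernel of the
$3\times3$ matrix in \eqref{eq:meet}, whose corank is at most one. Its image is
therefore defined there by $\Delta(q,\cdot)$, or equivalently by
$\Theta(q,\cdot)$. The only curves in $X_{t_1}\cup X_{t_2}$ are $\ell_{t_1}$ and
$\ell_{t_2}$. They pass through $q$, which lies neither on $D_q$ nor on the image
of $\Psi_q$. Thus these two Cohen--Macaulay curves agree off a finite set, and so
they are equal.
\end{proof}

\subsection{Construction of the quartic}~

\begin{prop}\label{prop:quartic}
The map $\lambda$ is an isomorphism, and $\lambda^{-1}=\ap_{F_4}$ for a quartic
$F_4$. For $q_1,\dots,q_n\in\sH_2$, the following are equivalent$:$
\begin{enumerate}[$(1)$]
\item $F_4=\sum c_i\sigma_i^4$ for some nonzero constants $c_i;$
\item $\Theta(q_i,q_j)=0$ if and only if $i\neq j$.
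\end{enumerate}
Both hold for the $n$ points of $X_b$ if $b\in B$ is general.
\end{prop}

\begin{proof}
The conics outside $\sH_2^o$ sweep out at most a surface. So for general $b$ the
scheme $X_b$ consists of $n$ distinct points of $\sH_2^o$, and they satisfy (2) by
Lemma \ref{lem:Dq}.

For any $F=\sum c_i\sigma_i^4$, we have
\begin{equation}\label{eq:ap}
\ap_F\bigl(\lambda(\sigma_j^2)\bigr)=\sum_ic_i\,\Theta(q_j,q_i)\,\sigma_i^2.
\end{equation}
Assume (2). Then the $\sigma_i^2$ are independent, and they form a basis because
$n=\dim S^2\check V$. Taking $c_i=1/\Theta(q_i,q_i)$, we get
$\ap_F\circ\lambda=\mathrm{id}$. Hence $\lambda$ is invertible and $F$ does not
depend on the $q_i$. We call it $F_4$, and (1) holds.

Assume (1). The $\sigma_i^2$ span the image of $\ap_{F_4}$, so they form a basis.
The left hand side of \eqref{eq:ap} is $\sigma_j^2$, and (2) follows.
\end{proof}

\subsection{The divisor $\sD_2$}~

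\begin{lem}\label{lem:normal}
The singular locus of $X'$ has dimension at most one.
\end{lem}

\begin{proof}
The threefold $X'$ is smooth at $(a,q)$ if $q_A$ is smooth at $a$. The singular
conics form at most a curve in $\sH_2$. A double line can only have a marking
$2t$, so finitely many occur by Proposition \ref{prop:general} (3). This proves the
claim off $E_C$. By Proposition \ref{prop:first}, it remains to show that $q_A$ is
smooth at $a$ when $a\in E_C$ is general and $q\in X'_a$. Set $t=f(a)$.

For the conic containing $2t$, Proposition \ref{prop:general} (3) shows that
$\eta=2t$, that $\sigma(t)\neq0$, and that $d\xi$ is surjective at $t$. So
$\delta_v\neq0$ at this marked conic for general $v$, and it is not in $X'_a$.
Thus $\oq$ does not contain $2t$, and $q$ has a marked point other than $t$. Since
$t$ lies on no bi-secant line, $\oq$ is smooth at $t$. By Lemma \ref{lem:local},
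$q_A$ is smooth at $a$ unless $t\notin\eta$ and $a$ is the node. Only finitely
many $q\in X_t$ have $t\notin\eta$ by Lemma \ref{lem:curves}, and a general $a$
avoids their nodes.
\end{proof}

\begin{prop}\label{prop:D2}
For general $q$, the curve $D_q$ is smooth and irreducible. The divisor $\sD_2$ is
irreducible, and $\Theta$ is its equation.
\end{prop}

\begin{proof}
By Lemma \ref{lem:normal} and Proposition \ref{prop:first}, a general $q_A$ misses
the image of the singular locus of $X'$. So $\psi^{-1}(q_A)$ is a general fiber of
\[
X'_{|\sH_2^o}\times_AX'_{\mathrm{smooth}}\to\sH_2^o.
\]
The source is \'etale over $X'_{\mathrm{smooth}}$. By generic smoothness and Lemma
\ref{lem:Dq}, $D_q$ is smooth. Being ample, it is connected, hence irreducible.

The fibers of $\{\Theta=0\}$ over $\sH_2$ are curves, since $\lambda$ is
injective. Those of $\sD_2$ have dimension at most one by Proposition
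\ref{prop:first}. So every component of either divisor dominates $\sH_2$. It
follows that $\{\Theta=0\}$ is reduced and irreducible, and it equals $\sD_2$ by
Lemma \ref{lem:Dq}.
\end{proof}

\subsection{Proof of the main theorem}~

Let $\sV^o\subset\sV$ be the open subset where all $q_i$ lie in $\sH_2^o$ and their
markings are mutually disjoint.

\begin{lem}\label{lem:concurrent}
If $(q_1,\dots,q_n)\in\sV^o$, then $\{q_1,\dots,q_n\}=X_b$ for a point
$b\notin C\cup\bigcup\beta_i$.
\end{lem}

\begin{proof}
The $\oq_i$ are distinct smooth conics, and any two meet in exactly one point. Let
$b$ be a point lying on as many of them as possible.

Suppose that two of the conics miss $b$. Then there are four, say
$\oq_1,\dots,\oq_4$, of which no three have a common point. Indeed, if only two
conics pass through $b$, any four will do. Otherwise take two which miss $b$, and
two through $b$ which miss their common point.

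The conics $\oq_1,\oq_2$ span at most a $\mP^4$, and $\oq_3$ has two points in it.
So the three lie in a hyperplane $\Pi$. A smooth conic with three points in $\Pi$
lies in $\Pi$. This applies to $\oq_4$. It applies to every other conic as well,
unless that conic passes through both $\oq_i\cap\oq_j$ and $\oq_k\cap\oq_l$, where
$\{i,j,k,l\}=\{1,2,3,4\}$. There is at most one exception for each of the three
pairings. So $\Pi$ contains $2(n-3)>d$ marked points. Hence it contains $C$,
contrary to Lemma \ref{lem:span}.

We may therefore assume that $\oq_1,\dots,\oq_{n-1}$ pass through $b$. Then
$b\notin C\cup\bigcup\beta_i$. The scheme $X_b$ has length $n$ and is reduced at
$q_1,\dots,q_{n-1}$, so it has exactly one more point $q'$. By Lemma
\ref{lem:Dq}, both $\sigma'^2$ and $\sigma_n^2$ are orthogonal to
$\sigma_1^2,\dots,\sigma_{n-1}^2$ for the non-degenerate form $\Theta$. Hence they
are proportional, and $q'=q_n$.
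\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
Part (1) is Proposition \ref{prop:H2}. Part (2) follows from Propositions
\ref{prop:H2}, \ref{prop:quartic} and \ref{prop:D2}.

(3) By Propositions \ref{prop:injective} and \ref{prop:quartic}, $\Phi$ is an
injection into $\VSP(F_4,n;\sH_2)$, and the quotient of $\sV$ by the symmetric
group is a dense open subset of this variety. The image of $\sV^o$ is open in it.
This image contains $X_b$ for general $b$, since any two conics of $X_b$ meet only
at $b$. It lies in $\Ima\Phi$ by Lemma \ref{lem:concurrent}. So the irreducible
closed set $\Ima\Phi$ contains a nonempty open subset of $\VSP(F_4,n;\sH_2)$, and
is a component.

(4) By the proof of (3), every component of $\sV$ which meets $\sV^o$ dominates
$\Ima\Phi$. Such a component also dominates the irreducible threefold $\sD_2$,
because $(q_1,q_2)$ determines $b$.

Conversely, let $K$ be a component of $\sV$ on which $(q_1,q_2)$, say, dominates
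$\sD_2$. Fix a general $q_1$, and take a component of the corresponding fiber of
$K$ on which $q_2$ dominates $D_{q_1}$. If some $q_j$ with $j>2$ were constant on
it, we would have $D_{q_1}\subset D_{q_j}$. These divisors are linearly equivalent
and $D_{q_1}$ is reduced, so they would be equal. But $q_1$ lies on $D_{q_j}$ and
not on $D_{q_1}$. Hence $q_j$ dominates the irreducible curve $D_{q_1}$, and
$(q_1,q_j)$ dominates $\sD_2$.

Repeating this with $(q_j,q_1)$ in place of $(q_1,q_2)$, we see that every pair
$(q_j,q_k)$ with $j\neq k$ dominates $\sD_2$. The conditions defining $\sV^o$ hold
for a general pair in $\sD_2$. So $K$ meets $\sV^o$, and it dominates $\Ima\Phi$.
\end{proof}

\end{document}
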